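\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\calT}{\mathcal{T}}

\begin{document}

\title{A Folk Theorem for Evolutionarily Stable Populations of Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider discounted repeated games played, without mistakes, by finite automata that pay
for each of their states. In the Prisoner's Dilemma the only evolutionarily stable automaton
is the one that always defects. We show that the picture is reversed for polymorphic
populations. If the players are patient and memory is cheap, every payoff between mutual
defection and mutual cooperation is approximated by a population that is evolutionarily
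stable against all mutants, with a uniform invasion barrier. A similar result holds for every
finite symmetric game. The folk theorems of Cooper \cite{C96} and of van Veelen and Garc\'ia
\cite{VG19} provide only neutral stability. The proof builds on the idea of Hern\'andez and
Solan \cite{HS10} of re-using states in a way that mixing hides from the opponent.
\end{abstract}

\section{Introduction}

Ever since Axelrod and Hamilton \cite{AH81} brought the repeated Prisoner's Dilemma into
evolutionary theory, it has been asked whether reciprocal cooperation can be evolutionarily
stable in the sense of Maynard Smith and Price \cite{MP73}. The obstacle is that cooperation
rests on threats, and selection does not act on a threat that is never called. For this reason
no pure strategy, and no finite mixture of pure strategies, is evolutionarily stable in the
standard repeated game (Boyd and Lorberbaum \cite{BL87}, Farrell and Ware \cite{FW89}).

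The literature offers two main responses. The first adds mistakes, so that every threat is
called from time to time (Boyd \cite{B89}). The second keeps the play free of mistakes and
charges for complexity, measured as in Abreu and Rubinstein \cite{AR88} by the number of states
of an automaton. Binmore and Samuelson \cite{BS92} obtain efficiency under a modified
stability concept with lexicographic costs. With a positive cost per state, Cooper \cite{C96}
proves a folk theorem for \emph{neutral} stability, which allows mutants to do as well as the
incumbents. Van Veelen and Garc\'ia \cite{VG19} extend it to discounted games.

For evolutionary stability itself, the findings in the second line of work are negative.
Schlag \cite{S93} shows that, with discounting and a cost per state, permanent defection forms
the only asymptotically stable set that contains a pure strategy. Volij \cite{V02} singles out
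the same automaton under lexicographic costs. Van Veelen and Garc\'ia \cite{VG19} show that it
has a uniform invasion barrier, and conclude that the more cooperative equilibria can be
invaded through neutral mutants. The difficulty is easy to see. A cost removes idle states, but
it does nothing about idle transitions, and an automaton that meets its own copy never uses the
transitions that lead to punishment.

In the present paper we ask whether \emph{any} population of automata can make cooperation
evolutionarily stable in this model. The answer is positive. Our main result is a folk theorem:
in a finite symmetric game, every payoff between the pure min-max value and the best diagonal
payoff is approximated by an evolutionarily stable population. This holds for every discount
factor close to 1 and every sufficiently small cost, with no bound on the size of the mutants.
Thus the negative conclusions above do not extend to polymorphic populations.

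The proof is by construction. We design a population that calls its own threats: every
transition of every member is used against some other member. A meeting begins with an
\emph{opening}, in which each automaton spells out its type for as long as the two agree. If the
openings coincide, a long \emph{babbling phase} follows, and then a short \emph{test block}. The
way in which play continues after the test block depends on the opening, so the two automata
agree on it. The test block has a second use. Two automata that differ in their very first
action skip the rest of the opening, and reach the test block without knowing each other's type.
They may then continue in incompatible ways. By varying the opponent we make the resulting
collision occur at any prescribed state. The second use comes much later than the first, and
this has two consequences. An extra state that tells the two uses apart is not worth its
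cost, and a change of transitions that helps in the second use loses more in the first.

The central device is taken from Hern\'andez and Solan \cite{HS10}, who prove a folk theorem
for Nash equilibria with costly memory. Their automata also re-use states, rely on mixing to
hide how they do so, and contain a long babbling phase. There the concealment deters
deviations; here it makes the incumbents collide. Several other ingredients are also borrowed.
Placing the punishment on the equilibrium path goes back to \cite{AR88}. We count states through
their continuation plays, as in Neyman \cite{N98}. Maintaining a polymorphism by penalizing
identical messages is familiar from cheap-talk games (Schlag \cite{S93b}), and the way we
visit all transitions resembles the testing of finite state machines (Chow \cite{Ch78}).

Section 2 contains the model and the main result. Section 3 gives the construction for the
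Prisoner's Dilemma, and Section 4 deduces the result for all symmetric games.

\section{The Model and the Main Result}

We first describe the repeated game and the automata that play it. We then recall the
stability concept and state the theorem.

\subsection{Repeated Games}

A \emph{symmetric game} consists of a finite set $A$ of $m$ actions and a function
$u:A\times A\to\mathbb R$, where $u(a,b)$ is the payoff of a player who plays $a$ against $b$.
Write $\|u\|=\max|u(a,b)|$. The game is played at stages $t=0,1,2,\ldots$, actions are
observed, and the discount factor is $\delta\in(0,1)$.

\subsection{Automata}

An \emph{automaton} $M$ has a finite set of states, an initial state, an action for each
state, and a \emph{transition} $(q,b)$ for each state $q$ and action $b$ of the opponent, which
specifies the next state. Its number of states is $|M|$. Automata that differ only in the
names of their states are identified. If $M$ and $M'$ generate the play $(a_t,a'_t)_{t\ge0}$,
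set
\[
\Gamma(M,M')=\sum_{t\ge0}\delta^t u(a_t,a'_t),\qquad U(M,M')=(1-\delta)\Gamma(M,M')-c|M|.
\]
Here $c>0$ is the cost of a state, and $U$ is the \emph{fitness} of $M$.

\subsection{Evolutionary Stability}

A \emph{population} is a probability distribution over automata with finite expected size.
We extend $\Gamma$ and $U$ bilinearly. The \emph{payoff} of a population $\mu$ is
$(1-\delta)\Gamma(\mu,\mu)$.

\begin{definition}
A population $\mu$ is \emph{evolutionarily stable} if for every population $\nu\ne\mu$ there
is $\bar s\in(0,1)$ such that
\[
U\big(\mu,(1-s)\mu+s\nu\big)>U\big(\nu,(1-s)\mu+s\nu\big)\qquad\text{for all }s\in(0,\bar s).
\]
It has a \emph{uniform invasion barrier} if $\bar s$ can be chosen independently of $\nu$.
\end{definition}

\subsection{The Main Result}

The min-max value in pure strategies and the best diagonal payoff are
\[
v=\min_{b\in A}\max_{a\in A}u(a,b),\qquad \bar u=\max_{a\in A}u(a,a).
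\]

\begin{theorem}\label{main}
Let $v<x\le\bar u$ and $\ep>0$. There is $\delta_0<1$ such that for every
$\delta\in(\delta_0,1)$ there is $c_0>0$ with the following property. For every $c\in(0,c_0)$
there is a finitely supported evolutionarily stable population, with a uniform invasion
barrier, whose payoff is within $\ep$ of $x$.
\end{theorem}

For fixed $\delta$, the automata that we use have $O(\log(1/c))$ states. Their cost therefore
vanishes as $c$ goes to 0.

\begin{corollary}
Consider a Prisoner's Dilemma with payoffs $T>R>P>S$ and $2R\ge T+S$. As first $c\to0$ and then
$\delta\to1$, the set of payoffs of evolutionarily stable populations converges to $[P,R]$ in
the Hausdorff metric.
\end{corollary}

Indeed, here $v=P$ and $\bar u=R$, and the theorem can be applied to a finite grid in $(P,R]$.
No population has payoff above $R$. A population with payoff below $P$ is invaded by the
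one-state defector.

\subsection{Comments and Discussion}

\subsubsection{On the role of mixing}

A single automaton that is evolutionarily stable must visit all its states when it meets
itself. If it has two states or more, redirecting a transition that is not used in this meeting
produces a mutant that does exactly as well. Hence polymorphism is indispensable in
Theorem~\ref{main}.

\subsubsection{Other stability concepts}

An evolutionarily stable population has no neutral mutants, so it is robust against the
indirect invasions studied in \cite{VG19}. An evolutionarily stable state of a finite symmetric
game is asymptotically stable under the replicator dynamics \cite{HSS79}. Our populations are
therefore asymptotically stable on every finite set of automata that contains their support.

\subsubsection{What the theorem does not say}

The population and its invasion barrier depend on $c$, and the barrier may be very small. We
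make no claim about lexicographic costs, or about the likelihood that evolution reaches these
populations. In general games we do not determine whether payoffs above $\bar u$ or below $v$
can be evolutionarily stable.

\section{Stable Populations in the Prisoner's Dilemma}\label{pd}

In this section we prove Theorem~\ref{main} for the Prisoner's Dilemma:
\[
\begin{array}{c|cc}
 & C & D\\\hline
C & R,R & S,T\\
D & T,S & P,P
\end{array}
\]
With the general case in mind we keep writing $m$ for the number of actions. The only facts
about the game that we use are
\begin{equation}\label{facts}
u(b,D)\le v\ \text{ for every }b\in A,\qquad u(C,C)=\bar u>v.
\end{equation}

The plan is as follows. We define a finite family of automata (Sections \ref{play} and
\ref{automata}) and show that they use all of their transitions against each other
(Section~\ref{meet}). We show that their states can be told apart early in the play
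(Section~\ref{complexity}). We then choose their weights (Sections \ref{mixed} and
\ref{payoff}) and prove stability (Section~\ref{stable}).

The construction has a length parameter $n$. All constants named $K,k_0,k,B,B',E_i,G_i,H_i$
are independent of $\delta$ and $n$. They are chosen first, and $\delta_0$ is chosen next. We
then fix $\delta>\delta_0$ and let $c\to0$, which will mean $n\to\infty$. The symbols $O(\cdot)$
and $o(\cdot)$ refer to this last limit, and $n$ is always assumed large.

\subsection{The Equilibrium Play}\label{play}

A \emph{word} is a finite or infinite sequence of actions, and a \emph{factor} is a block of
consecutive letters. Powers denote repetition. The \emph{value} of a word $\omega$ is the payoff
when both players follow it:
\[
V(\omega)=\sum_t\delta^tu(\omega_t,\omega_t).
\]
The \emph{mean} of a finite word is the average of $u(a,a)$ over its letters.

Choose a word $z=D^iC^j$, with $i\ge0$ and $j\ge1$, whose mean exceeds $v$ and is within $\ep/2$
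of $x$. Subtracting a constant from $u$, we assume that this mean is 0. Then $v<0$ and
$\alpha:=-u(D,D)>0$. Choose also a word $y=D^{i'}C^{j'}$ whose mean $-\eta$ lies in $(v,0)$. Note
that $\alpha>\eta$. Since $y$ and $z$ have different means, the common factors of $y^\infty$ and
$z^\infty$ have bounded length.

Put $d=|z|$ and $\hat c=c/(1-\delta)$. Let $n$ be the least integer with
$\delta^{2.5dn}\le\hat c$, and set
\begin{equation}\label{scales}
L=dn,\qquad r=\lceil n^{2/3}\rceil,\qquad\text{so that}\qquad
\delta^{2.5L}\le\hat c=O(\delta^{2.5L}).
\end{equation}

\paragraph{Punishment.} The \emph{punishment words} are the suffixes of $\pi=D^Ky^\infty$.

\begin{lemma}\label{punish}
There are $K\ge1$ and $\kappa\in(0,1)$ such that, for all $\delta$ close to 1, every punishment
word $\omega$ and every $b\ne\omega_0$ satisfy
$u(b,\omega_0)+\delta V(\pi)\le V(\omega)-\kappa$.
\end{lemma}

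\begin{proof}
Let $\omega$ be obtained from $\pi$ by deleting $t<K+|y|$ letters. As $\delta\to1$,
\[
V(\omega)-\delta V(\pi)\longrightarrow-\eta-\sum_{s<t}\big(u(\pi_s,\pi_s)+\eta\big).
\]
If $t<K$, the limit is $-\eta+t(\alpha-\eta)>v\ge u(b,D)$. If $t\ge K$, it differs from
$K(\alpha-\eta)$ by an amount bounded independently of $K$, so it exceeds $\|u\|$ for large $K$.
\end{proof}

\paragraph{Babbling.} Let $k_0=2d+|y|$, and call $e=CD^{k_0}C$ the \emph{marker}. The
\emph{babbling word} is
\[
\Lambda=\underbrace{z^n}_{\text{first run}}\ e\ D^k\ \underbrace{z^n}_{\text{second run}}\ e\
\underbrace{z^{n+1}}_{\text{third run}}\ e .
\]
The constant $k$ is fixed in Section~\ref{mixed}.

\paragraph{Regular play.} The three \emph{basic words} are $z^ne$, $z^{n+1}e$ and $D^Ky$. A
\emph{probe} of a basic word is obtained from one of its nonempty prefixes by replacing the last
letter with a different action. The \emph{regular words} are the suffixes of the words
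$\omega z^\infty$, where $\omega$ is a probe or $\omega=D^Ky$.

\emph{The marker is not a factor of any regular or punishment word.} Indeed, in such a word a
maximal run of $D$'s that is not initial has length less than $k_0$, with one exception: the run
in a probe that changes the last letter of $e$. That run is either longer than $k_0$ or not
followed by $C$. All runs of $D$'s in these words have bounded length, and we require $k$ to
exceed both this bound and $k_0$.

Since $z$ has mean 0, the sum of $u(a,a)$ over any finite factor of a regular word is bounded in
absolute value by a constant $E_0$, which does not depend on $k$. Let $E_1\ge E_0$ be such a bound
for the factors of $\Lambda$. By summation by parts, $|V|\le E_0$ for regular words and their
factors, and $|V|\le E_1$ for the factors of $\Lambda$.

\subsection{An automaton $M_w$ for each type $w$}\label{automata}

A \emph{mismatch} is a stage in which the two actions differ. A transition $(q,b)$ is a
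\emph{match transition} if $b$ is the action of $q$, and a \emph{mismatch transition} otherwise.
Denote by $q^+$ the state to which the match transition of $q$ leads. The \emph{path} of $q$ is
$q,q^+,q^{++},\ldots$, and the actions along it form the word $W(q)$. In our automata all
mismatch transitions of a state lead to a single state, its \emph{exit}.

\subsubsection{Step 1: The common states.}

There is one state for each regular word and for each punishment word, and we identify the
state with the word. It plays the first letter, and its match transition deletes that letter.
There is also one \emph{babbling state} for each position of $\Lambda$. These are linked in order
by match transitions, and the last one leads to the test block of Step 3. The exit of every
common state is $\pi$. By Lemma~\ref{punish} and the one-shot deviation principle,
\begin{equation}\label{best}
\text{no automaton earns more than $V(\pi)$ against an opponent in state $\pi$.}
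\end{equation}

The \emph{regular roots} are $z^\infty$, $D^Kyz^\infty$, and the words $\omega z^\infty$ where
$\omega$ is a probe of $D^Ky$, or a probe of $z^{n+1}e$ of length greater than $L$. This is a list
whose length $B$ does not depend on $n$. Any other probe becomes one of the latter when copies of
$z$ are prefixed to it. Hence every regular word is a suffix of a regular root.

The \emph{babbling roots} are the first states of the three runs and the $k$ states of the block
$D^k$. Each of them is more than $L$ steps away from the test block. Let $\calT$ consist of all
regular states and all babbling roots. Then $|\calT|=O(n)$.

\subsubsection{Step 2: The opening.}

A \emph{count} is either a word $D^jb$ with $0\le j<r$ and $b\ne D$, or the word $D^r$. Its
\emph{reading} is its number of $D$'s. An \emph{opening} consists of $B+1$ arbitrary letters,
numbered $0,\ldots,B$, followed by two counts. No opening is a prefix of another, and a proper
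prefix of an opening can be continued by any action. An opening has at most $B+3$ letters other
than $D$.

Each automaton has one state for each letter of its opening. These states are linked in order by
match transitions, and the first is the initial state. The exits are as follows.
\begin{itemize}
\item The exit at letter 0 is the first babbling state.
\item The exit at letter $i\in\{1,\ldots,B\}$ is the $i$'th regular root.
\item The exit at every letter of the counts is $z^\infty$.
\end{itemize}
If the last letter of the opening is $C$, its match transition leads to the last state of the
first marker. Otherwise it leads to the first state of the block $D^k$.

\subsubsection{Step 3: The test block.}

The test block has $B'=2+2(B+k+3)$ positions, with one state each. They are linked in order by
match transitions, and the last one leads to $\pi$. In the standard block, positions 1 and 2
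are \emph{fixed}: their actions are letters 1 and 2 of the opening, and their exit is $\pi$. The
other positions are \emph{free}, that is, their actions are arbitrary. Their exits run twice
through the list of regular and babbling roots.

Call an opening \emph{exceptional} if both its readings are at least $r/2$. There are at least
$r^2/4\ge B'|\calT|$ such pairs of readings. Fix a map from these pairs onto
$\{1,\ldots,B'\}\times\calT$. If an exceptional opening is mapped to $(i,\tau)$, its test block
differs from the standard one in one respect: position $i$ is free and has exit $\tau$. All other
openings have the standard block.

A \emph{type} $w$ is an opening together with a choice of actions for the free positions. It
determines an automaton $M_w$. There are $O(r^2)$ types, each with $O(n)$ states. The word of the
initial state of an automaton is its \emph{self-play word}. Distinct types have distinct self-play
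words. We often write $w$ in place of $M_w$.

\subsection{The play between two types}\label{meet}

When $w$ meets $w'$, one of four cases occurs.
\begin{enumerate}
\item[(a)] The openings differ at letter 0. Both automata play all of $\Lambda$ and enter their
test blocks, which may have different exits, after stage $3L$.
\item[(b)] The openings first differ at a later letter. Both move to the same regular state, and
there is no further mismatch.
\item[(c)] The openings coincide and $w\ne w'$. The first mismatch is at a free test position,
between stages $2L$ and $2L+O(r)$, and both move to the same state of $\calT$. If it is a babbling
root, they return to the test block after stage $3L$, and repeat this loop forever.
\item[(d)] $w=w'$. There is no mismatch, and $\pi$ is reached at stage $2L+O(r)$.
\end{enumerate}

Continuation payoffs are discounted to the current stage. Put $E_2=3(E_1+B'\|u\|)+1$. Since
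$V(\pi)\to-\infty$ as $\delta\to1$, we may require
\begin{equation}\label{harsh}
\|u\|+\delta V(\pi)\le-(32m+1)E_2 .
\end{equation}

\begin{lemma}\label{loss}
Suppose that in the play of $w$ against $w'$ both automata are in the same regular state, in the
same babbling state, or at the same fixed position with the same action. Suppose also that one of
the following holds:
\begin{enumerate}
\item[(i)] the state is regular;
\item[(ii)] we are in case (a), before stage $2.8L$;
\item[(iii)] the next mismatch occurs at a test position at which both automata have the same exit
in $\calT$.
\end{enumerate}
Then a player who replaces $M_w$ and takes a different action at this stage lowers her continuation
payoff by at least $32mE_2$.
\end{lemma}

\begin{proof}
The deviation sends the opponent to $\pi$. By \eqref{best} and \eqref{harsh} it suffices to show that
the continuation payoff of $M_w$ is at least $-E_2$. Under (i) it is at least $-E_0$. Under (ii) it is
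at least $-E_1-O(\delta^{0.2L})$. Under (iii), the play up to and including the next mismatch
contributes at least $-(E_1+B'\|u\|)$. It is followed either by a regular word, or by laps that obey
the same bound and last more than $L$ stages each. Since $\delta^L\le1/2$, the claim follows.
\end{proof}

\begin{lemma}\label{cover}
Every mismatch transition of $M_w$ is used in the play against some type.
\end{lemma}

\begin{proof}
Consider a mismatch transition $(q,b)$. If $q$ is an opening state or a free test position, take a
type whose self-play word agrees with that of $w$ before $q$ and then has the letter $b$. If $q$ is
the fixed position $i$, take a non-exceptional type that differs from $w$ at letter 0, and whose test
actions agree with those of $w$ before $i$ and equal $b$ at $i$.

Now let $q$ be a common state. By Step 1 there is a state $q_0$, which is a root or $\pi$, whose path
reaches $q$ after spelling a proper prefix $\beta$ of a basic word. (In the block $D^k$ take $q_0=q$
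and $\beta$ empty.) There is $\tau\in\calT$ whose word begins with $\beta b$. Indeed, if $\beta b$ is
a probe, take $\tau=\beta bz^\infty$. Otherwise $\beta b$ is a prefix of the basic word, and we take
the first state of the first run, the first state of the third run, or $D^Kyz^\infty$.

The standard block has two positions with exit $q_0$, so the block of $w$ has at least one, say
$i$. Choose a type $w'$ that differs from $w$ at letter 0, has the exception $(i,\tau)$, and has the
same test actions as $w$ at all positions but $i$. This is possible because its letters 1 and 2 are at
our disposal. In the play of $w$ against $w'$ there is a mismatch at position $i$, after which $M_w$
is in $q_0$ and $M_{w'}$ is in $\tau$. Both play $\beta$, and then $M_w$ is in $q$ and observes $b$.
\end{proof}

\subsection{The complexity of $M_w$}\label{complexity}

Throughout this subsection we fix a type $w$ and consider the states of $M_w$.

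\begin{lemma}\label{words}
Distinct states have distinct words. If $\tau$ is a babbling root and $q\ne\tau$, then $W(q)$ and
$W(\tau)$ first differ while the path of $\tau$ is still in the babbling states.
\end{lemma}

\begin{proof}
No state is entered by match transitions from two states with the same action. For regular and
punishment states this holds because they are words, and because $\pi$ is entered only from the last
test state. Where the opening joins the babbling states, it holds by the rule at the end of Step 2.
Now every path eventually reaches the regular or the punishment states. Two paths with the same word
must therefore merge, and hence coincide from the start.

For the second claim it suffices to show that only the first state of the third run has a word that
begins with $z^{n+1}e$. Indeed, if $W(q)$ agrees with $W(\tau)$ to the end of $\Lambda$, both paths are
then in that state at the same time, so $W(q)=W(\tau)$ and $q=\tau$.

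Regular and punishment words do not contain $e$. The word of an opening state contains $D^{k_0}$ too
early. A babbling or test state that comes after the first state of the third run either meets
$D^{k_0}$ too early, or reaches $\pi$ within $O(1)$ steps. For the remaining states the occurrence
lies within $\Lambda$, which contains $e$ only at the three displayed places. The first is preceded by
only $L$ letters. The second is preceded by $Dz^n$, whereas $z^{n+1}$ ends with $Cz^n$.
\end{proof}

Let $\ell(q)\ge1$ be the length of the shortest prefix of $W(q)$ that begins the word of no other
state.

\begin{lemma}\label{early}
For every state $q$ there are a type $w'$ and a stage $t$ such that, in the play against $w'$, the
automaton $M_w$ is in $q$ at stage $t$, there is no mismatch from stage $t$ to stage $2.2L$, and
\[
t+1+\max\{\ell(q),\ell(q^+)\}\le2.2L .
\]
\end{lemma}

\begin{proof}
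The match transitions have two cycles, formed by the suffixes of $y^\infty$ and of $z^\infty$. Let
$p(q)$ be the number of steps from $q$ to its cycle.

A path segment outside the $y$-cycle consists of boundedly many pieces, each of which has length $O(r)$
or spells a factor of $z^\infty$. So it cannot spell a factor of $y^\infty$ longer than $O(r)$. A segment
outside the $z$-cycle cannot spell a factor of $z^\infty$ longer than $L+O(r)$, because $D^{k_0}$ is not
a factor of $z^\infty$. Two states of one cycle that agree for a full period are equal. Together with
Lemma~\ref{words}, this gives
\[
\ell(q)\le p(q)+O(r)\ \text{ if $q$ is not regular},\qquad
\ell(q)\le p(q)+L+O(r)\ \text{ if $q$ is regular}.
\]
If $q$ is visited in self-play, take $w'=w$ and the first visit. Then $t+p(q)\le2L+O(r)$. If $q$ is
regular, it is a suffix of the $i$'th regular root for some $i$. Take $w'$ that first differs from $w$
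at letter $i$, and the first visit. Then $t+p(q)\le L+O(1)$. The claim follows in both cases.

The remaining states lie in the first run or in the first marker. Take $w'$ as in case (a). We claim
that a state whose word begins with $D^kz^{\lceil n/10\rceil}$ plays its first $C$ in the first $C$-state
of the second run. It is not a regular or punishment state, by the choice of $k$. It is not a test state,
since those reach $\pi$ within $B'$ steps. If it is a babbling state, the claim holds because $\Lambda$
ends with $C$ and has only one run of $k$ or more $D$'s. If it is an opening state, its path crosses the
block $D^k$ within $O(r)$ steps, so this block is part of the initial run of $D$'s, and the claim holds
again.

Thus a path that agrees with that of $q$, or of $q^+$, to the end of the factor $D^kz^{\lceil n/10\rceil}$
merges with it, and so coincides with it. In the play against $w'$ this factor ends at stage $1.1L+O(1)$.
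\end{proof}

\subsection{The mixed strategy}\label{mixed}

We now choose the weights of the types. We regard $\Gamma$ as a matrix indexed by types, and put
$\rho=(1-\delta)/\|u\|$.

\begin{lemma}\label{weights}
There is a population $\mu$, supported on the types, such that:
\begin{enumerate}
\item[(i)] all types have the same fitness against $\mu$;
\item[(ii)] $\xi^\top\Gamma\xi<0$ for every nonzero vector $\xi$ whose coordinates sum to 0;
\item[(iii)] every type has weight at least $\exp(-O(r))$, the exceptional types have total weight $o(1)$,
and every choice of letters $0,1,2$ has total weight at least $\rho^3/2$;
\item[(iv)] if $w$ and $w'$ differ only in the last test action, then $\mu(w')\ge\mu(w)/(8m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: An auxiliary game on a tree.}
At their first mismatch, two distinct types move to the same $\tau\in\calT$. Define $\Gamma^0$ by replacing
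the continuation payoff after that mismatch with a number $Y$. If $\tau$ is regular, $Y=V(\tau)$. If $\tau$
is a babbling root, $Y$ is the value of the remaining part of $\Lambda$. On the diagonal let
$\Gamma^0=\Gamma$. By Section~\ref{meet}, all entries of $\Gamma-\Gamma^0$ are $O(\delta^{3L})$.

The self-play words, cut at the end of the test block, form a tree of depth $t^*=2L+O(r)$ whose leaves are
the types. A node $h$ is \emph{free} if the next letter belongs to the opening or to a free position. A free
node has $m$ children $ha$, and every other inner node has one child. The number $Y$ attached to a free node
satisfies $|Y|\le E_0+1$ in the opening and $|Y|\le E_1$ in the test block.

Let $\Gamma_h$ be the matrix of continuation payoffs of $\Gamma^0$ after $h$, indexed by the types that
extend $h$. Say that $h$ has \emph{level} $G$ if, for all real vectors $\xi$,
\[
\xi^\top\Gamma_h\xi\le-G\Big(\sum_w\xi_w\Big)^2-\delta^{t^*-|h|}\|\xi\|_2^2 .
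\]
A node of level $G$ also has every lower level. A leaf has level $-V(\pi)-1$. If $ha$ is the only child of
$h$ and has level $G$, then $h$ has level $\delta G-u(a,a)$.

\textbf{Step 2: Free nodes.}
\emph{For all $E,G>0$ there is $F=F(E,G)\ge G$ such that the following holds whenever $\delta\ge1/2$ and
$(1-\delta)G\le\alpha/2$. If $h$ is free, $|Y|\le E$, the child $hD$ has level $G$, and the other children
have level $F$, then $h$ has level $G$.}

Let $s_a$ be the sum of the coordinates of $\xi$ over the types that extend $ha$, and let
$\bar s^2=\sum_{a\ne D}s_a^2$ with $\bar s\ge0$. Then
\begin{align*}
&\xi^\top\Gamma_h\xi+G\Big(\sum_as_a\Big)^2+\delta^{t^*-|h|}\|\xi\|_2^2\\
&\qquad\le\sum_{a,b}u(a,b)s_as_b+\delta Y\sum_{a\ne b}s_as_b+G\Big(\sum_as_a\Big)^2
-\delta Gs_D^2-\delta F\bar s^2 .
\end{align*}
The coefficient of $s_D^2$ is $-\alpha+(1-\delta)G\le-\alpha/2$. So the right-hand side is at most
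$-\frac\alpha2s_D^2+E'|s_D|\bar s+(E'-\frac F2)\bar s^2$, where $E'$ depends only on $E$, $G$ and the game.
This is nonpositive for large $F$.

The point of this step is that the letter $D$ requires no increase of level. This is what allows long counts
at a fixed discount factor.

\textbf{Step 3: The choice of $k$ and $\delta_0$.}
Write $G(E)=2m(2E+2\|u\|+1)$. Let $G_0=G(E_0+1)$ and $G_{j+1}=F(E_0+1,G_j)$. These numbers and $B$ do not depend
on $k$, so we may choose $k$ with
\[
\alpha k/2\ge G_{B+3}+\|u\|+E_0+1 .
\]
This fixes $B'$, $E_1$ and $E_2$. Let $H_0=G(E_1)$ and $H_{j+1}=2F(E_1,H_j)+2\|u\|$. We require $\delta$ to be so
close to 1 that
\[
\delta^k\ge1/2,\qquad(1-\delta)\max\{G_{B+3},H_{B'}\}\le\alpha/2,\qquad-V(\pi)-1\ge H_{B'} .
\]
By backward induction, a node that follows $j$ test letters has level $H_j$. The word played between the
opening and the test block has value at most $\|u\|-\alpha k/2+E_0+1$. Hence each complete opening has level
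$G_{B+3}$. By Step 2 and backward induction, a prefix of an opening with $j$ letters other than $D$ has level
$G_j$. In particular,
\begin{equation}\label{definite}
\xi^\top\Gamma^0\xi\le-\delta^{t^*}\|\xi\|_2^2\qquad\text{whenever }\textstyle\sum_w\xi_w=0 .
\end{equation}

\textbf{Step 4: An equilibrium of $\Gamma^0$.}
By backward induction we construct, for each node $h$, a distribution against which all rows of $\Gamma_h$
earn the same amount $V_h$. If $h$ has level $G$, then necessarily $V_h\le-G$. Only free nodes need an argument.

Let $h$ be free. Put $E=E_0+1$ in the opening and $E=E_1$ in the test block, and let $E^*=E+\|u\|$. By Step 3,
$V_{ha}\le-G(E)$ for all $a$. Consider the symmetric game with payoffs $u(a,b)+\delta Y$ for $a\ne b$ and
$u(a,a)+\delta V_{ha}$ on the diagonal. Let $\sigma$ be a symmetric Nash equilibrium, and $V_h$ its payoff.
Against $\sigma$, action $a$ earns within $E^*$ of $\delta\sigma_aV_{ha}$. Some action has probability at least
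$1/m$, so
\[
V_h\le E^*-G(E)/(2m)=-E^*-1 .
\]
No action earns more than $V_h$. Hence $\sigma_a|V_{ha}|\ge1$, and so $\sigma_a\ge\rho$, for every $a$. Therefore
every action earns exactly $V_h$, and
\begin{equation}\label{local}
|V_h-\delta\sigma_aV_{ha}|\le E^*\qquad\text{for all }a\in A .
\end{equation}
Mixing the distributions of the children with the weights $\sigma$ completes the induction.

Let $\mu^0$ be the distribution obtained at the root. Each type has weight at least $\rho^{O(r)}$, the
exceptional types have total weight at most $(1-\rho)^{r/2}$, and each choice of the first three letters has
weight at least $\rho^3$. At the last test position $V_{ha}=V(\pi)$ for all $a$. There \eqref{local} and
\eqref{harsh} give $|\sigma_a-\sigma_b|\le1/(16m)$, so that $\sigma_a\ge1/(2m)$.

\textbf{Step 5: Back to the true payoffs.}
There are $O(r^2)$ types. By \eqref{definite} and Step 1, $\xi^\top\Gamma\xi\le-\delta^{2.1L}\|\xi\|_2^2$ on the
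space $Z$ of vectors that sum to 0. This proves (ii). Let $J$ be the orthogonal projection onto $Z$. Then
$J\Gamma$ is invertible on $Z$, and its inverse has norm at most $\delta^{-2.1L}$. Let $\xi\in Z$ solve
\[
J\Gamma\xi=J\Big(\hat c\,\big(|M_w|\big)_w-(\Gamma-\Gamma^0)\mu^0\Big),
\]
and put $\mu=\mu^0+\xi$. Since $J\Gamma^0\mu^0=0$, property (i) holds. By \eqref{scales},
$\|\xi\|_2\le n^{O(1)}\delta^{0.4L}$, which is negligible compared with $\rho^{O(r)}$. Hence
$\mu^0/2\le\mu\le2\mu^0$, and (iii) and (iv) follow from Step 4.
\end{proof}

\subsection{The payoff of $\mu$ is close to $x$}\label{payoff}

If $h$ is a complete opening, then $V_h\ge-E_1-O(\delta^{2L})\ge-E_1-1$. At a free node of the opening, apply
\eqref{local} to an action with $\sigma_a\le1/2$. This gives $V_h\ge-E^*+V_{ha}/2$. By backward induction, the
value at the root lies in $[-E_3,0]$, where $E_3=\max\{E_1+1,\,2(E_0+1+\|u\|)\}$. By Step 5, $\Gamma(\mu,\mu)$
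differs from it by $o(1)$. The payoff of $\mu$ is thus within $(1-\delta)(E_3+1)$ of the mean of $z$. For
$\delta$ close to 1 it is within $\ep$ of $x$.

\subsection{$\mu$ is evolutionarily stable}\label{stable}

Let $M$ be an arbitrary automaton. Choose a type $w$ whose self-play word has a longest common prefix with that
of $M$. By Lemma~\ref{weights}(i), $U(M_w,\mu)=U(\mu,\mu)$, so we may compare $M$ with $M_w$. Put
\[
\Delta=\Gamma(M,\mu)-\Gamma(M_w,\mu).
\]
For each type $w'$, let $t(w')\le\infty$ be the first stage at which $M$ and $M_w$ act differently when they face
$w'$. Say that $M$ \emph{deviates early} if $t(w')\le2.2L$ for some $w'$.

We first dispose of larger automata and of early deviations.

\begin{lemma}\label{coarse}
If $|M|>|M_w|$, or if $M$ deviates early, then $U(M,\mu)\le U(\mu,\mu)-c/2$.
\end{lemma}

\begin{proof}
The opponents with $t(w')\ge2.8L$ contribute at most $O(\delta^{2.8L})$ to $\Delta$. Consider $w'$ with
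$t(w')<2.8L$.

If there was a mismatch before $t(w')$, then by Section~\ref{meet} the automata $M_w$ and $M_{w'}$ are in the same
regular or babbling state, and Lemma~\ref{loss} applies. Suppose there was none. Then the past play is a common
prefix of the three self-play words. It is not a free node, since otherwise some type would agree with $M$ for
longer than $w$ does. So $w$ and $w'$ have the same opening, and are at a babbling state, a fixed position, or a
punishment state. If $w'\ne w$, Lemma~\ref{loss}(iii) applies. Thus against every such $w'\ne w$ the continuation
payoff drops by at least $32mE_2$.

Let now $w'=w$. At a punishment state the drop is at least $\kappa$, by Lemma~\ref{punish} and \eqref{best}.
Otherwise the continuation payoff of $M_w$ is at least $-E_2+\delta V(\pi)$, and that of $M$ is at most
$\|u\|+\delta V(\pi)$, so $M$ gains at most $2E_2$. In this case take a type $w''$ that differs from $w$ only in the
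last test action. Then $t(w'')=t(w)$, and by Lemma~\ref{weights}(iv) half of the weighted loss against $w''$ covers
the weighted gain against $w$.

It follows that $\Delta\le O(\delta^{2.8L})=o(\hat c)$, uniformly in $M$. This proves the claim when $|M|>|M_w|$. If
$M$ deviates early, then by Lemma~\ref{weights}(iii)
\[
\Delta\le-\exp(-O(r))\,\delta^{2.2L}+O(\delta^{2.8L}).
\]
The saving on states is at most $\hat c|M_w|=O(n\delta^{2.5L})$, which is negligible compared with this loss.
\end{proof}

\begin{lemma}\label{rigid}
If $|M|\le|M_w|$ and $M$ does not deviate early, then, after renaming its states, $M$ differs from $M_w$ at most in
its mismatch transitions.
\end{lemma}

\begin{proof}
For a state $q$ of $M_w$ take $w'$ and $t$ from Lemma~\ref{early}, and let $\phi(q)$ be the state of $M$ at stage $t$
against $w'$. As $M$ does not deviate early, the word of $\phi(q)$ agrees with $W(q)$ on $\ell(q)$ letters, and the
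word of $\phi(q)^+$ agrees with $W(q^+)$ on $\ell(q^+)$ letters.

If one word agrees with $W(q_1)$ on $\ell(q_1)$ letters and with $W(q_2)$ on $\ell(q_2)$ letters, then $q_1=q_2$.
Hence $\phi$ is one-to-one, and so it is onto. Write $\phi(q)^+=\phi(q')$. The same remark gives $q'=q^+$. Finally,
$\phi$ preserves actions, and it preserves the initial state, for which $t=0$.
\end{proof}

It remains to show that every mismatch transition is held in place by selection. This is where the second use of the
test block matters.

\begin{lemma}\label{rewire}
Suppose that $M\ne M_w$ differs from $M_w$ only in mismatch transitions and does not deviate early. Then $\Delta<0$.
\end{lemma}

\begin{proof}
Call a transition \emph{altered} if it leads to different states in $M_w$ and in $M$. If an altered transition $\theta$
leads to $\tau$ in $M_w$ and to $q$ in $M$, let $j(\theta)$ be the length of the longest common prefix of $W(\tau)$ and
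$W(q)$. It is finite by Lemma~\ref{words}. The transitions at letter 0 are not altered, since by Lemma~\ref{early} this
would be an early deviation.

Let $\mathcal W(\theta)$ be the set of types against which $\theta$ is the first altered transition that $M_w$ uses.
Against a type in none of these sets, $M$ and $M_w$ generate the same play. By Lemma~\ref{cover}, some
$\mathcal W(\theta)$ is nonempty. It therefore suffices to show that every nonempty $\mathcal W(\theta)$ contributes a
negative amount to $\Delta$.

Fix $\theta$, write $j=j(\theta)$, and let $w'\in\mathcal W(\theta)$. Let $t$ be the stage at which $\theta$ is first used
against $w'$. Call $w'$ \emph{concordant} if $M_{w'}$ also moves to $\tau$ at that stage, and \emph{discordant} otherwise.

\textbf{Step 1:} Against a concordant type, $M$ loses at least $\kappa\delta^{t+1+j}$.

The first difference in actions is at stage $t+1+j$. If $\tau=\pi$, use Lemma~\ref{punish} and \eqref{best}. If $\tau$ is
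regular, use Lemma~\ref{loss}(i). If $\tau$ is a babbling root, then $\theta$ belongs to the test block, and both types
return to the same mismatch. By Lemma~\ref{words} the opponent is still in a babbling state at stage $t+1+j$, so
Lemma~\ref{loss}(iii) applies.

\textbf{Step 2:} Discordance occurs only in case (a), at the first mismatch in the test block. Against a discordant type,
$M$ gains at most $2\|u\|\delta^{t+1+j}/(1-\delta)$.

In cases (b) and (c) the two types take the same exit at every mismatch. In case (a), if they take the same exit at the
first mismatch in the test block, every later mismatch repeats that one. Suppose they take different exits. Both lie in
$\calT\cup\{\pi\}$. By Lemma~\ref{words} the next mismatch occurs while both are in common states. Both then move to $\pi$,
and there is no further mismatch. This proves the first assertion.

If this next mismatch comes before stage $t+1+j$, then $M$ acts like $M_w$ up to and including it, and by \eqref{best} it
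gains nothing. Otherwise $M$ acts like $M_w$ before stage $t+1+j$, and the bound is immediate.

\textbf{Step 3:} The losses outweigh the gains.

If $\theta$ is outside the test block, all types in $\mathcal W(\theta)$ are concordant, and we are done. So let $\theta$ be
the transition at test position $i$ on the action $b$. Against every discordant type it is used at the same stage
$t_1=|\Lambda|+i>3L$.

Suppose that position $i$ is free. The type obtained from $w$ by changing this action to $b$ belongs to $\mathcal W(\theta)$
and is concordant, and against it $\theta$ is used before stage $2.1L$. The contribution of $\mathcal W(\theta)$ is at most
\[
\delta^{1+j}\Big(-\exp(-O(r))\,\delta^{2.1L}+O(\delta^{3L})\Big)<0 .
\]

Suppose that position $i$ is fixed, so that $\tau=\pi$. Then every discordant type is exceptional. Consider the
non-exceptional types that differ from $w$ at letter 0, and whose test actions agree with those of $w$ before $i$ and equal
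$b$ at $i$. They belong to $\mathcal W(\theta)$, they are concordant, and against them $\theta$ is also used at stage $t_1$.
By Lemma~\ref{weights}(iii) the contribution of $\mathcal W(\theta)$ is at most
\[
\delta^{t_1+1+j}\big(-\kappa\rho^3/2+o(1)\big)<0 .
\]
In both cases the bound in parentheses does not depend on $M$, $w$ or $\theta$.
\end{proof}

We can now complete the proof. By Lemmas \ref{coarse}, \ref{rigid} and \ref{rewire}, every automaton that is not a type
has fitness strictly below $U(\mu,\mu)$ against $\mu$. Those that are larger than all types fall short by at least $c/2$,
and the others are finite in number. Hence all of them fall short by at least some $\gamma>0$.

Let $\nu\ne\mu$ be a population and put $\xi=\nu-\mu$. Let $\nu'$ be the restriction of $\nu$ to the automata that are not
types, and let $\lambda$ be its total mass. Write $\xi=\xi_0+\xi_1$ with $\xi_1=\nu'-\lambda\mu$. Then $\xi_0$ is supported
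on the types and sums to 0. Moreover $\|\xi_1\|_1=2\lambda$ and $\|\xi_0\|_1,\|\xi\|_1\le2$. With $\mu_s=(1-s)\mu+s\nu$,
\begin{align*}
U(\nu,\mu_s)-U(\mu,\mu_s)&=U(\nu,\mu)-U(\mu,\mu)+s(1-\delta)\Gamma(\xi,\xi)\\
&\le-\big(\gamma-8s\|u\|\big)\lambda+s(1-\delta)\,\xi_0^\top\Gamma\xi_0 .
\end{align*}
Either $\lambda>0$ or $\xi_0\ne0$. By Lemma~\ref{weights}(ii), the right-hand side is negative whenever
$0<s<\min\{1,\gamma/(8\|u\|)\}$. Thus $\mu$ is evolutionarily stable and has a uniform invasion barrier.

\section{The General Case}

Let $(A,u)$ be any finite symmetric game with $\bar u>v$. Denote by $D$ an action that attains the minimum in the definition
of $v$, and by $C$ an action with $u(C,C)=\bar u$. These actions are distinct, because $u(D,D)\le v<\bar u$, and they satisfy
\eqref{facts}.

Section~\ref{pd} used no other property of the game, and was written for an arbitrary number $m$ of actions. The additional
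actions enter in three places. A probe may end with any action, so Lemma~\ref{cover} reaches all $m-1$ mismatch transitions
of each state. The opening and the free positions may use any action, so every free node has $m$ children. Finally, Steps 2
and 4 in the proof of Lemma~\ref{weights} treat all actions other than $D$ alike. The construction and its analysis therefore
apply word for word, which proves Theorem~\ref{main}.

\end{document}
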